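\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defs}[theo]{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Gaussian and Poisson systems and local rank one]{Gaussian and Poisson systems are disjoint from local rank one transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every ergodic Gaussian system is disjoint from every transformation of local rank one, as conjectured by Lema\'nczyk. We prove the same for ergodic Poisson suspensions and for all ergodic infinitely divisible stationary processes. In particular none of these systems has a nontrivial factor of finite rank. The points of one tower read the same block at different offsets, so the Fourier transforms of their names have a common majorant. We show that infinite divisibility rules out such a majorant.
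\end{abstract}

\maketitle

\section{Introduction}

In 1967, Furstenberg called two measure-preserving systems \emph{disjoint} if their only joining is the product measure, \cite{Fur67}. Two of the main sources of examples in ergodic theory are cutting and stacking, which gives the transformations of rank one, finite rank and local rank one, and probability theory, which gives Gaussian systems and Poisson suspensions. De la Rue proved that a Gaussian system never has local rank one, \cite{Rue98}. Lema\'nczyk conjectured that much more is true: Gaussian systems should be disjoint from all transformations of rank one, and even of local rank one, \cite{Lem}.

Disjointness has been known under hypotheses on joinings or on weak limits of powers. Thouvenot proved that Gaussian systems are disjoint from simple systems, \cite{Tho}, and there are further results of this kind, which include Poisson suspensions, in \cite{DFLP, LPR}. In this paper we prove the conjecture with no additional hypothesis. We also prove it for Poisson suspensions, for which, to our knowledge, even rank one had not been excluded. See \cite{JRR} for a survey of both classes.

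Our first step resembles the argument by which Frick \cite{Frick}, following Janvresse and de la Rue \cite{JdlR}, shows that polynomial adic transformations and the Euler adic are loosely Bernoulli. Two paths through the same vertex of a Bratteli diagram read the same basic block at different offsets, and the $\overline f$ distance hardly notices a short offset. We compare names using the modulus of the Fourier transform rather than $\overline f$. We show that on a large part of a tower the Fourier transforms of all names lie under one square integrable function. (De la Rue's theorem also rests on a spectral consequence of local rank one.) We then carry this majorant across a joining to the Gaussian or Poisson side. There a configuration is a sum of $M$ independent pieces, and we show that each piece can use only $1/M$ of the majorant. A central limit theorem shows that this is impossible for large $M$.

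All systems are invertible and preserve a probability measure on a standard space. The transformation is always called $T$. We write $\TT=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$.

An ergodic system $(X,\mu,T)$ has \emph{local rank one} if there is a $b>0$ with the following property. For every bounded measurable $Y$ there are Rokhlin towers $(T^jA_n)_{0\le j<h_n}$ of measure at least $b$, with $h_n\to\infty$, and blocks $W_n(0)\dots W_n(h_n-1)$ of numbers bounded by $\|Y\|_\infty$, such that
\begin{equation}\label{lr}
\sum_{j<h_n}\int_{T^jA_n}|Y-W_n(j)|^2\,d\mu\to0 .
\end{equation}
This is the usual definition \cite{Fer84, Fer97}, written for functions instead of partitions.

Fix a centered stationary Gaussian measure on $(\R^{\N})^{\Z}$, and an automorphism of a standard $\sigma$-finite measure space $(E,\nu)$. Either may be trivial. Let $\Omega$ be the product of $(\R^{\N})^{\Z}$ with the space of counting measures on $E$. Elements of $\Omega$ can be added, and the natural transformation $T$ of $\Omega$ is additive. For $s>0$ let $P_s$ be the product of the Gaussian measure with covariance multiplied by $s$ and the Poisson measure of intensity $s\nu$. Then $P_s*P_t=P_{s+t}$. We write $G_s=(\Omega,P_s,T)$ and call $G_1$ a \emph{L\'evy system}.

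\begin{theo}\label{main}
Every ergodic L\'evy system is disjoint from every system of local rank one.
\end{theo}

We recall some standard facts; see \cite{Jan, LP, JRR}. Identify the Gaussian Hilbert space with $\ell^2(E_0)$ for a countable set $E_0$, and put $\HH=\ell^2(E_0)\oplus L^2(E,\nu)=L^2(E_0\sqcup E)$. Every $g\in L^2(P_a)$ has a chaos expansion in multiple integrals,
\[
g=\sum_{k\ge0}I^a_k(g_k),\qquad \|g\|^2=\sum_{k\geq0} a^kk!\,\|g_k\|^2,
\]
with symmetric \emph{kernels} $g_k\in\HH^{\otimes k}$. The transformation acts on kernels by the tensor powers of a unitary operator on $\HH$. The system $G_1$ is ergodic if and only if this operator has no eigenvalue, and then every $G_s$ is weakly mixing. We assume this from now on. We have
\begin{equation}\label{binom}
I_k^{s+t}(L)(\omega+\omega')=\sum_{r=0}^k\binom kr(I^s_r\otimes I^t_{k-r})(L)(\omega,\omega').
\end{equation}
For $0<s\le a$ define $g^s\in L^2(P_s)$ by
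\[
g^s(\omega)=\int g(\omega+\omega')\,dP_{a-s}(\omega'),
\]
with $g^a=g$. It has the same kernels as $g$. The Ornstein-Uhlenbeck operator $O_\rho$ on $L^2(P_1)$, $0<\rho<1$, multiplies the $k$'th chaos by $\rho^k$. It is the Markov operator of the symmetric coupling $(u+v,u+v')$, where $u\sim P_\rho$ and $v,v'\sim P_{1-\rho}$ are independent.

\begin{prop}\label{split}
Let $0<p<1$, and let $\omega_{11},\omega_{10},\omega_{01},\omega_{00}$ be independent with laws $P_{ap^2}$, $P_{ap(1-p)}$, $P_{ap(1-p)}$, $P_{a(1-p)^2}$ and sum $\omega$. Then $\omega'=\omega_{11}+\omega_{10}$ and $\omega''=\omega_{11}+\omega_{01}$ are conditionally independent given $\omega$.
\end{prop}
\begin{proof}
The Poisson parts of $\omega'$ and $\omega''$ are independent thinnings of that of $\omega$. The Gaussian parts of $\omega$, $\omega'-p\omega$ and $\omega''-p\omega$ are uncorrelated, and so independent.
\end{proof}

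\section{Examples}

Every aperiodic ergodic system of finite rank has local rank one. This includes rank one transformations, adic transformations with a bounded number of vertices on each level, interval exchanges, and minimal subshifts of linear complexity, each with any nonatomic ergodic measure, \cite{Fer97}.

Gaussian systems and Poisson suspensions are L\'evy systems. By Maruyama's representation, a stationary infinitely divisible process is a factor of the L\'evy system given by its Gaussian part and its L\'evy measure. This L\'evy system is ergodic when the process is; see \cite{Mar, Roy, AR}. Disjointness passes to factors, and no nontrivial system is disjoint from itself. Hence Theorem \ref{main} has the following consequence.

\begin{cor}
Ergodic Gaussian systems, ergodic Poisson suspensions, and ergodic infinitely divisible stationary processes are disjoint from all systems of local rank one. None of their nontrivial factors has local rank one or finite rank.
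\end{cor}

\begin{rem}
Systems of local rank one have zero entropy and are loosely Bernoulli, \cite{Fer84}. These two properties are not enough for Theorem \ref{main}, since some Gaussian systems have both, \cite{Rue96}.
\end{rem}

\section{Basic Blocks and Fourier Transforms}

Let $F_H(\theta)=\sum_{|t|<H}(1-|t|/H)e(t\theta)$ be the Fej\'er kernel. For a square integrable function $f$ on any system put
\[
Z_Hf(\theta)=H^{-1/2}\sum_{|t|<H}\Big(1-\frac{|t|}H\Big)e(-t\theta)\,f\circ T^t .
\]
The norm of a function of $(\theta,x)$ is its $L^2$ norm in both variables. By Parseval's identity, $\|Z_Hf\|^2\to\frac23\|f\|^2$ as $H\to\infty$, and $\int|Z_Hf|^2d\theta\le2\|f\|_\infty^2$ almost everywhere.

\begin{defs}
The function $f$ is \emph{dominated on} a sequence of sets $B_n$ if there are $H_n\to\infty$ and nonnegative functions $w_n(\theta)$, bounded in $L^2(\TT)$, such that
\[
\big\|1_{B_n}\,(|Z_{H_n}f|-w_n)_+\big\|\to0 .
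\]
If every $B_n$ is the whole space, we say that $f$ is \emph{dominated}.
\end{defs}

We call $(B_n)$ \emph{almost invariant} if the measure of $B_n\triangle TB_n$ tends to $0$.

\begin{prop}\label{tower}
In a system of local rank one, every bounded function is dominated on an almost invariant sequence of sets whose measures are bounded away from $0$.
\end{prop}
\begin{proof}
Take towers and blocks for $Y$ as in \eqref{lr}. Let $H=H_n=\lfloor h_n/3\rfloor$, and let $B_n$ be the union of the levels $H\le j<2H$. These sets are almost invariant and eventually have measure at least $b/4$. Let $Y_n$ equal $W_n(j)$ on level $j$ and $0$ off the tower. For $|t|<H$ the set $T^tB_n$ lies in the tower, so \eqref{lr} and Parseval's identity give $\|1_{B_n}Z_H(Y-Y_n)\|\to0$.

Put $\widehat W_n(\alpha)=\sum_iW_n(i)e(-i\alpha)$. A point $x\in B_n$ on level $j$ reads the block $W_n$ with offset $j$, and therefore
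\[
Z_HY_n(\theta)(x)=H^{-1/2}\int_\TT\widehat W_n(\alpha)\,e(j\alpha)\,F_H(\alpha-\theta)\,d\alpha .
\]
The offset appears only in the factor $e(j\alpha)$. Hence the modulus is at most $w_n=H^{-1/2}|\widehat W_n|*F_H$, and $\|w_n\|^2\le (h_n/H)\|Y\|_\infty^2$.
\end{proof}

\section{Relative Weak Mixing}

In this section we move domination from an extension of $G_1$ down to $G_1$, and from the sets $B_n$ to the whole space.

\begin{theo}\label{transfer}
Let $\X$ be an ergodic extension of $G_1$. Let $Y$ be a bounded function on $\X$ that is dominated on an almost invariant sequence of sets whose measures are bounded away from $0$. Then $O_\rho\EE(Y|G_1)$ is dominated, where $\rho=2^{-1/2}$.
\end{theo}

The idea is to condition on a noisy copy of the point of $G_1$. Lemma \ref{overlap} will show that this makes $Y\circ T^t$ nearly uncorrelated with $B_n$ for most $t$. Lemma \ref{log} will show that the conditional probability of $B_n$ is seldom very small.

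An extension $\mathcal Y\to\mathcal Z$ is \emph{relatively weakly mixing} if
\begin{equation}\label{rwm}
\frac1H\sum_{t=1}^H\big\|\EE(u\circ T^t\cdot\overline u\,|\,\mathcal Z)\big\|^2\to0
\end{equation}
for all bounded $u$ with $\EE(u|\mathcal Z)=0$. This holds if the relative square $\mathcal Y\times_{\mathcal Z}\mathcal Y$ is ergodic. The property is preserved by composition, and it passes to $\mathcal W\times_{\mathcal Z}\mathcal Y\to\mathcal W$ for any extension $\mathcal W$ of $\mathcal Z$. It implies that all invariant functions on $\mathcal Y$ are measurable with respect to $\mathcal Z$. See \cite{Fur81, Gla}. By Proposition \ref{split}, the relative square of the addition map $G_s\times G_t\to G_{s+t}$ is a factor of a product of four weakly mixing systems. Hence \emph{addition maps are relatively weakly mixing}.

\begin{theo}[Furstenberg, Zimmer; see \cite{Gla}]
An ergodic system is relatively weakly mixing over its maximal distal factor. Distal systems are disjoint from weakly mixing systems.
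\end{theo}

Let $D$ be the maximal distal factor of $\X$. Then $D\times G_1$ is a factor of $\X$. Let $\lambda$ be the measure of $\X$, and let $\lambda_{\kappa,\omega}$ be its conditional measure over $(\kappa,\omega)\in D\times G_1$. The next lemma adapts the argument by which Popa composes intertwiners along a malleable deformation, \cite{Popa}.

\begin{lemma}\label{overlap}
Choose $\kappa\in D$ and $a,b,c\sim P_{1/2}$ independently. Given these, choose $x_0\sim\lambda_{\kappa,a+b}$ and $x_1\sim\lambda_{\kappa,b+c}$ independently. Then the system $(x_0,x_1,a,b,c)$ is ergodic.
\end{lemma}
\begin{proof}
Add an independent $d\sim P_{1/2}$ and a conditionally independent $x_2\sim\lambda_{\kappa,c+d}$. The systems $(x_0,a,b)$ and $(x_2,c,d)$ are relatively weakly mixing over $\X$, hence over $D$, and they are independent given $\kappa$. So $(x_0,x_2,a,b,c,d)$ is ergodic. The system $(x_1,a,b,c)$ is relatively weakly mixing over $\X$, so it is ergodic too.

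Let $\Phi(x_0,x_1,a,b,c)$ be real, bounded and invariant. Its integral in $x_0$ is an invariant function of $(x_1,a,b,c)$, so after subtracting a constant we may assume that this integral is $0$. Put $\Psi=\Phi(x_2,x_1,d,c,b)$. For fixed $\kappa,a,b,c,d$, regard $\Phi$ and $\Psi$ as integral operators defined on $L^2(\lambda_{\kappa,b+c})$.

The kernel of $\Phi\Psi^*$ is an invariant function of $(x_0,x_2,a,b,c,d)$ whose integral in $x_0$ is $0$. Hence $\Phi\Psi^*=0$. The kernel of $\Phi^*\Phi$ is an invariant function of $(x_1,x_1',a,b,c)$, where $x_1'$ is a conditionally independent copy of $x_1$. Since $(a,b,c)\mapsto b+c$ is relatively weakly mixing, this kernel depends only on $(x_1,x_1')$. Therefore $\Psi^*\Psi=\Phi^*\Phi$. It follows that $(\Phi^*\Phi)^2=\Phi^*(\Phi\Psi^*)\Psi=0$, and so $\Phi=0$.
\end{proof}

The following is a weak form of reverse hypercontractivity; compare \cite{MOS}.

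\begin{lemma}\label{log}
For each $\rho\in(0,1)$ there is a $C$ such that if $0\le q\le1$, $d=\int q\,dP_1$ and $0<\eta<1$, then
\[
d\cdot P_1(O_\rho q<\eta)\le C/\log(1/\eta).
\]
\end{lemma}
\begin{proof}
Assume $d>0$, and put $u_t=O_{e^{-t}}q$ and $m(t)=-\int\log u_t\,dP_1$. By Markov's inequality it suffices to show that $m(t)\le\log(2/d)+2/(dt)$. By monotone convergence we may assume that $q$ is bounded away from $0$. Let $u,u'$ be the values of $u_t$ at the two points of the coupling that defines $O_{e^{-h}}$. Then
\[
\int\frac{u_{t+h}-u_t}{u_t}\,dP_1=\frac12\EE\Big(\frac{u'}u+\frac u{u'}-2\Big)\ge\frac12\EE(\log u-\log u')^2\ge(1-e^{-h})\Var(\log u_t).
\]
Since $u_t$ is differentiable in $L^2$ for $t>0$, this gives $m'(t)\le-\Var(\log u_t)$. We have $u_t\ge d/2$ with probability at least $d/2$. Hence $m'(t)\le-\frac d2\big(m(t)-\log(2/d)\big)_+^2$, and integration gives the bound.
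\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Extend $\X$ by a point $\omega'$ obtained from $\omega$ through the Markov kernel $O_\rho$. We claim that this system is relatively weakly mixing over its factor $(\kappa,\omega')$. By Proposition \ref{split} with $p=\rho$, the relative square can be realized as $(x_0,x_1,\omega')$, where
\[
\omega'=\omega_{11}+\omega_{10}+\omega_{01}+\omega_{00}
\]
and $x_0$, $x_1$ are chosen independently over $(\kappa,\omega_{11}+\omega_{10}+v_0)$ and $(\kappa,\omega_{11}+\omega_{01}+v_1)$. Here $v_0,v_1\sim P_{1-\rho}$, and all six pieces are independent. Since $\rho^2=1/2$, Lemma \ref{overlap} applies to $a=\omega_{10}+v_0$, $b=\omega_{11}$ and $c=\omega_{01}+v_1$. The six pieces form a relatively weakly mixing extension of $(a,b,c)$. So the relative square is ergodic, which proves the claim.

Let $\Pi$ be the conditional expectation on $(\kappa,\omega')$. On functions on $\X$ it is $\EE(\,\cdot\,|D\times G_1)$ followed by $O_\rho$ in the second variable. Let $B_n,H_n,w_n$ witness the domination of $Y$, and write $Z=Z_{H_n}$. Put
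\[
Y'=\Pi Y,\qquad p_n=\Pi1_{B_n},\qquad d_n=\EE(1_{B_n}|D).
\]
For finitely many vectors $u_t$ in a Hilbert space and $\|v\|\le1$ we have
\[
\big(\operatorname{avg}_t|\langle v,u_t\rangle|^2\big)^2\le\operatorname{avg}_{s,t}|\langle u_s,u_t\rangle|^2,
\]
because the norm of a Gram matrix is at most its Hilbert-Schmidt norm. Apply this in each fiber over $(\kappa,\omega')$ to $v=1_{B_n}$ and $u_t=(Y-Y')\circ T^t$, $|t|<H_n$. With \eqref{rwm} and Parseval's identity it gives
\[
\|\Pi(1_{B_n}ZY)-p_nZY'\|\to0 .
\]
On the other hand $|\Pi(1_{B_n}ZY)|\le p_nw_n+\Pi\big(1_{B_n}(|ZY|-w_n)_+\big)$. Hence $\|p_n(|ZY'|-w_n)_+\|\to0$. Using Lemma \ref{log} for each $\kappa$ on the set where $p_n<\eta$, we get
\[
\|d_n(|ZY'|-w_n)_+\|^2\le\eta^{-2}\|p_n(|ZY'|-w_n)_+\|^2+\frac{2C\|Y\|_\infty^2}{\log(1/\eta)} .
\]
As $\eta$ is arbitrary, the left side tends to $0$.

It remains to integrate in $\kappa$. Let $f=\int Y'(\kappa,\cdot)\,d\kappa=O_\rho\EE(Y|G_1)$. For any integers $t_n$, the functions $d_n\circ T^{-t_n}-\lambda(B_n)$ are bounded, almost invariant and of mean $0$. They tend weakly to $0$ because $D$ is ergodic. The integral operator with kernel $Y'$ is compact, so
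\[
\sup_t\Big\|\int d_n\cdot Y'\circ T^t\,d\kappa-\lambda(B_n)f\circ T^t\Big\|\to0 .
\]
Thus $\|\int d_nZY'\,d\kappa-\lambda(B_n)Zf\|\to0$. Since $\int d_n\,d\kappa=\lambda(B_n)$ is bounded away from $0$, we conclude that $\|(|Zf|-w_n)_+\|\to0$.
\end{proof}

\section{Faint Sequences and Chaos}

This section involves no dynamics. Let $(g_n)$ be a bounded sequence in $L^\infty(P_a)$. For $0<s\le a$ let $V(s)$ be the least $v\ge0$ such that
\[
\int(|g_n^s|-v)_+\,dP_s\to0\quad\text{as }n\to\infty .
\]
By Jensen's inequality $V$ is nondecreasing. We call $(g_n)$ \emph{faint} if $V(s)\to0$ as $s\to0$. Subsequences, real parts and imaginary parts of faint sequences are faint.

\begin{theo}\label{faint}
If $(g_n)$ is faint, then its kernels satisfy $\|g_{n,k}\|\to0$ for every $k\ge0$.
\end{theo}

The proof is an induction on $k$ which reduces the problem to a multiple integral that is asymptotically normal. For a symmetric $L\in\HH^{\otimes k}$ let $\|L\|_{(r)}$ be the norm of $L$ as an operator from $\HH^{\otimes(k-r)}$ to $\HH^{\otimes r}$. For $y\in E^j$ let $L(y,\cdot)\in\HH^{\otimes(k-j)}$ be the result of fixing $j$ of the variables at $y$. The next lemma is a version of the central limit theorems of \cite{NP, PSTU}. We include a proof because we need the mixed case.

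\begin{lemma}\label{clt}
Let $k\ge1$, and let $L_n$ be real symmetric kernels with $a^kk!\|L_n\|^2\to v$. Suppose that $\|L_n\|_{(r)}\to0$ for $1\le r<k$, and that $\|L_n(y,\cdot)\|\le\varepsilon_n$ for $1\le j\le k$ and almost all $y\in E^j$, where $\varepsilon_n\to0$. Then $I_k^a(L_n)$ converges in law to $N(0,v)$.
\end{lemma}
\begin{proof}
By rescaling we may take $a=1$. We may also replace $L_n$ by a close approximation, obtained by projecting in each variable onto the span of the indicators of finitely many disjoint sets of finite measure, each contained in $E_0$ or in $E$. This preserves the hypotheses.

Now the diagram formulas for Gaussian and Poisson integrals apply, \cite[Chapter 3]{Jan} and \cite[Chapter 12]{LP}. Since the two parts of $P_1$ are independent, they combine as follows. The $m$'th moment of $I^1_k(L_n)$ is a sum over the partitions of the variables of $m$ copies of $L_n$ into classes of size at least $2$, no class containing two variables of the same copy. Each term is the integral of the product of the copies after the variables in each class are identified. A class of size $2$ ranges over $E_0\sqcup E$, and a larger class ranges over $E$.

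The terms in which every copy is paired completely with one other copy add up to the $m$'th moment of $N(0,k!\|L_n\|^2)$. We show that every other term tends to $0$.

If all classes have size $2$, then some two copies share $r$ variables with $1\le r<k$. Integrating these gives a function of $L^2$ norm at most $\|L_n\|_{(r)}\|L_n\|$. Repeated use of the Cauchy-Schwarz inequality bounds the term by $\|L_n\|_{(r)}\|L_n\|^{m-1}$.

If some class is larger, first integrate the classes of size $2$. By the Cauchy-Schwarz inequality the term is at most $\int\prod_iA_i$ in modulus, where $A_i=\|L_n(y_{(i)},\cdot)\|$ and $y_{(i)}$ lists the remaining variables of copy $i$. For a function $A$ of such variables, let $N(A)$ be the essential supremum of the $L^2$ norms obtained by fixing any subset of the variables. Then $N(A_i)$ is bounded. Suppose we multiply $A$ by $A_i$ and integrate out some of their common variables. By the Cauchy-Schwarz inequality the result $A'$ satisfies $N(A')\le N(A)N(A_i)$, and $N(A')\le N(A)\varepsilon_n$ if some common variable is not integrated out. Multiply the $A_i$ one at a time, starting with two copies that meet the same large class, and integrate out each variable at its last occurrence. This shows that the term is $O(\varepsilon_n)$.
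\end{proof}

\begin{proof}[Proof of Theorem \ref{faint}]
We use induction on $k$, for all $a$ and all faint sequences at once. For $k=0$ we have $\limsup|\int g_n\,dP_a|\le V(s)$ for every $s$. Let $k\ge1$, and assume that the $g_n$ are real.

\smallskip
\noindent\emph{Step 1: $\|g_{n,k}\|_{(r)}\to0$ for $1\le r<k$.}
Otherwise, along a subsequence, there are real symmetric unit vectors $Q_n\in\HH^{\otimes(k-r)}$ whose images under $g_{n,k}$ have norms bounded away from $0$. Let $b=a/2$ and
\[
\phi_n(\omega)=\int g_n(\omega+\omega')\,I^b_{k-r}(Q_n)(\omega')\,dP_b(\omega').
\]
This sequence is bounded in $L^\infty(P_b)$. By \eqref{binom} its $r$'th kernels are fixed nonzero multiples of those images, so by induction it is not faint. Hence there is a $c>0$ with the following property. For every integer $l\ge1/b$ there are $\delta_l>0$ and infinitely many $n$ for which $\phi_n^{1/l}$ has constant sign and modulus greater than $c$ on a set of $P_{1/l}$-measure at least $\delta_l$.

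Choose such an $n=n_l$, with set $A_l$, so large that
\[
\int\big(|g_n^{s}|-V(s)\big)_+\,dP_s\le\delta_l/l\qquad\text{for } s=\frac1i+\frac1l,\quad \frac1b\le i\le l,\quad i\in\N.
\]
Define a bounded sequence in $L^\infty(P_b)$ by
\[
\psi_l(\omega')=\frac1{P_{1/l}(A_l)}\int_{A_l}g_{n_l}^{b+1/l}(\omega+\omega')\,dP_{1/l}(\omega).
\]
By Jensen's inequality, $\int(|\psi_l^{1/i}|-V(2/i))_+\,dP_{1/i}\le1/l$ for $l\ge i$. So $(\psi_l)$ is faint. But the inner product of $\psi_l$ with $I^b_{k-r}(Q_{n_l})$ is the average of $\phi_{n_l}^{1/l}$ on $A_l$, which has modulus greater than $c$. This contradicts the induction hypothesis for $k-r$.

\smallskip
\noindent\emph{Step 2: the functions $R_{n,j}(y)=\|g_{n,k}(y,\cdot)\|^2$ on $E^j$ satisfy $\int R_{n,j}^2\,d\nu^j\to0$ for $1\le j\le k$.}
For $J\subset\{1,\dots,j\}$ write $\omega+y_J$ for $\omega$ with Poisson points added at $y_i$, $i\in J$. Put
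\[
D_yg(\omega)=\sum_J(-1)^{j-|J|}g(\omega+y_J).
\]
For almost every $y$ this function is bounded by $2^j\|g\|_\infty$, it satisfies $(D_yg)^s=D_y(g^s)$, and its kernel of order $k-j$ is $\frac{k!}{(k-j)!}g_k(y,\cdot)$; see \cite[Chapter 18]{LP}. In particular the $R_{n,j}$ are uniformly bounded. Integrating out one variable of $R_{n,j}$ gives at most $R_{n,j-1}$, so their integrals are bounded as well.

Suppose the assertion fails. Then for some $c>0$, along a subsequence, the measure $m_n=R_{n,j}\,\nu^j$ gives mass at least $c$ to $\{R_{n,j}\ge c\}$. Fix $s$ and let $A_n=\{|g_n^s|>V(s)+s\}$, so that $P_s(A_n)\to0$. If $|J|=i$, the Mecke formula gives
\[
\int P_s(\omega+y_J\in A_n)\,dm_n(y)\le s^{-i}\int_{A_n}S_{n,i}\,dP_s,
\]
where $S_{n,i}(\omega)$ is the sum of $R_{n,i}$ over the $i$-tuples of distinct Poisson points of $\omega$. The second moment of $S_{n,i}$ is a fixed linear combination of the squared $L^2$ norms of the marginals of $R_{n,i}$, so it is bounded. Hence the right side tends to $0$.

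By a diagonal argument we can therefore choose $y=y(n)$ with $R_{n,j}(y)\ge c$ so that $P_s(\omega+y_J\in A_n)\to0$ for all $J$ and all $s=1/l\le a$. The function $V$ of the sequence $(D_{y(n)}g_n)$ is then at most $2^j(V(s)+s)$ at these values of $s$. So this sequence is faint, while its kernels of order $k-j$ have norm at least $\sqrt c$. This contradicts the induction hypothesis.

\smallskip
\noindent\emph{Step 3: $\|g_{n,k}\|\to0$.}
Suppose that $\|g_{n,k}\|$ is bounded away from $0$ along a subsequence. Replace $g_{n,k}$ by $0$ wherever some $j$ of its variables, $1\le j\le k$, form a point $y\in E^j$ with $R_{n,j}(y)>\varepsilon_n^2$. By Step 2, if $\varepsilon_n\to0$ slowly enough, this changes $g_{n,k}$ by $o(1)$ in norm. Normalize the result to a kernel $L_n$ for which $\xi_n=I^a_k(L_n)$ has variance $1$. Then $\EE(g_n\xi_n)$ is positive and bounded away from $0$ for large $n$, and by Step 1 the kernels $L_n$ satisfy the hypotheses of Lemma \ref{clt}.

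Pass to a subsequence along which $(g_n,\xi_n)$ converges in law to a pair $(g,\xi)$. Then $\xi$ is standard normal, and $\EE(g|\xi)=\gamma(\xi)$ for a bounded function $\gamma$ with
\begin{equation}\label{slope}
\EE(\gamma(\xi)\xi)>0 .
\end{equation}

Fix $s<a$, and take $\omega,\omega',\omega''$ from Proposition \ref{split} with $p=s/a$. Put $\xi_n'=\xi_n^s(\omega')$, $\xi_n''=\xi_n^s(\omega'')$ and $\tau=p^k$. A linear combination of $\xi_n(\omega),\xi_n',\xi_n''$ is a multiple integral over four weighted copies of $E_0\sqcup E$. Its kernel is the tensor product of $L_n$ with a fixed function on $\{1,2,3,4\}^k$, so Lemma \ref{clt} applies to it. Thus the triple converges in law to a Gaussian triple $(\xi,\xi',\xi'')$. The variables $\xi'$ and $\xi''$ each have variance $\tau$ and covariance $\tau$ with $\xi$, and their covariance with each other is $\tau^2$. Hence they are conditionally independent given $\xi$.

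Let $h$ be real, bounded and continuous, and put $\tilde h(x)=\EE(h(\xi')|\xi=x)$. By Proposition \ref{split},
\[
\|\EE(h(\xi_n')|\omega)-\tilde h(\xi_n)\|^2=\EE\big[(h(\xi_n')-\tilde h(\xi_n))(h(\xi_n'')-\tilde h(\xi_n))\big],
\]
and this tends to the same expression in $(\xi,\xi',\xi'')$, which is $0$. Therefore
\[
\EE\big[g_n^s(\omega')h(\xi_n')\big]=\EE\big[g_n(\omega)h(\xi_n')\big]\to\EE\big[\gamma(\xi)\tilde h(\xi)\big]=\EE\big[\gamma_\tau(\xi')h(\xi')\big],
\]
where $\gamma_\tau$ is the convolution of $\gamma$ with $N(0,1-\tau)$. The limit of the left side has modulus at most $V(s)\,\EE|h(\xi')|$. As $h$ is arbitrary and $\gamma_\tau$ is continuous, $|\gamma_\tau|\le V(s)$ on $\R$. Letting $s\to0$ we find that $\gamma_0$ vanishes identically. But $\gamma_0'(0)=\EE(\gamma(\xi)\xi)$, which contradicts \eqref{slope}.
\end{proof}

\section{Disjointness}

\begin{theo}\label{none}
If $f\in L^2(P_1)$ has mean $0$ and is dominated, then $f=0$.
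\end{theo}

We first show that the majorant of $f$ also serves for the sum of the separate contributions of $M$ independent pieces. This will produce a faint sequence.

\begin{lemma}\label{additive}
Let $f\in L^2(P_1)$ have mean $0$ and be dominated, with lengths $H_n$ and majorants $w_n$. Then for every $M$ the function
\[
u_M(\omega_1,\dots,\omega_M)=f^{1/M}(\omega_1)+\dots+f^{1/M}(\omega_M)
\]
on $G_{1/M}^{\,M}$ is dominated, with the same $H_n$ and $w_n$.
\end{lemma}
\begin{proof}
Regard $f$ as the function $f(\omega_1+\dots+\omega_M)$ on $G_{1/M}^{\,M}$. Then $f=\sum_Af_A$, where $A$ runs over the nonempty subsets of $\{1,\dots,M\}$, and $f_A$ depends only on the coordinates in $A$ and has mean $0$ in each of them. The terms with $|A|=1$ add up to $u_M$.

Let $\sigma_A$ be the spectral measure of $f_A$ on $\TT^M$ for the coordinatewise action of $\Z^M$. Since $G_{1/M}$ is weakly mixing, $\sigma_A$ is absolutely continuous with respect to a product of continuous measures in the coordinates of $A$ and point masses at $0$ in the others. Write $\bar\alpha=\alpha_1+\dots+\alpha_M$. By Fubini's theorem, for $\sigma_A$-almost every $\alpha$,
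\begin{equation}\label{generic}
\bar\alpha\text{ is irrational, and if }|A|\ge2\text{ then }\alpha_i\notin\Z\bar\alpha\text{ for all }i\in A.
\end{equation}

For positive integers $J,N$ and $\theta\in\TT$, let $K_\theta$ be the Markov operator that applies $T^{t_1}\times\dots\times T^{t_M}$, where the $t_i\in\{0,\dots,N-1\}$ are independent with probabilities proportional to $F_J(t_i\theta)$. Its spectral multiplier is $\prod_im_\theta(\alpha_i)$, where
\[
m_\theta(\beta)=\frac{\sum_{t=0}^{N-1}F_J(t\theta)e(t\beta)}{\sum_{t=0}^{N-1}F_J(t\theta)} .
\]
This function is jointly continuous, it is bounded by $1$, and $m_\theta(0)=1$. For irrational $\theta$, as $N\to\infty$, it tends to $1-1/J$ at $\beta=\theta$ and to $0$ at every $\beta\notin\Z\theta$.

The multiplier of $f\mapsto Z_Hf(\theta)$ is $H^{-1/2}F_H(\bar\alpha-\theta)$, and the measures $H^{-1}F_H^2\,d\theta$ converge weakly to $\frac23\delta_0$. Let $\chi_A=1$ if $|A|=1$ and $\chi_A=0$ otherwise. Then
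\[
\lim_{H\to\infty}\|K_\theta Z_Hf-Z_Hu_M\|^2=\frac23\sum_A\int\Big|\prod_im_{\bar\alpha}(\alpha_i)-\chi_A\Big|^2d\sigma_A(\alpha).
\]
By \eqref{generic}, the right side tends to $\frac23J^{-2}\|u_M\|^2$ as $N\to\infty$, so it can be made arbitrarily small. Since $K_\theta$ is a Markov operator,
\[
\|(|K_\theta Z_{H_n}f|-w_n)_+\|\le\|(|Z_{H_n}f|-w_n)_+\|\to0,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{none}]
Suppose that the kernel $f_k$ is nonzero for some $k\geq1$. Put
\[
v_n(\theta)=\EE\,|Z_{H_n}I^1_k(f_k)(\theta)|^2,\qquad \Delta_{n,M}(\theta)=\EE\,\big(|Z_{H_n}u_M(\theta)|-w_n(\theta)\big)_+^2 .
\]
Then $\int v_n\,d\theta$ has a positive limit, and $\int\Delta_{n,M}\,d\theta\to0$ for each $M$ by Lemma \ref{additive}. Let $M_n\to\infty$ so slowly that $M_n\sum_{M\le M_n}\int\Delta_{n,M}\,d\theta$ is bounded. Comparing integrals, we find a constant $C$ and points $\theta_n$ such that
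\[
w_n(\theta_n)^2+M_n\sum_{M\le M_n}\Delta_{n,M}(\theta_n)<C^2v_n(\theta_n).
\]
Let $g_n=v_n(\theta_n)^{-1/2}Z_{H_n}f(\theta_n)$. Its component in the $k$'th chaos has norm $1$. The operation $f\mapsto f^{1/M}$ commutes with $T$, so for every $M$,
\begin{equation}\label{sumbound}
\EE\Big(\Big|\sum_{i=1}^Mg_n^{1/M}(\omega_i)\Big|-C\Big)_+^2\to0 .
\end{equation}
By the case $M=1$, projecting the values of $g_n$ onto the disc of radius $C$ changes $g_n$ by $o(1)$ in $L^2$. After this change $(g_n)$ is bounded in $L^\infty$, \eqref{sumbound} still holds, and $\|g_{n,k}\|$ does not tend to $0$.

Consider any limit law of $g_n^{1/M}$. By \eqref{sumbound}, a sum of $M$ independent variables with this law has modulus at most $C$. So every point $z$ of its support satisfies $|Mz|\le C$. Hence $V(1/M)\le C/M$, and $(g_n)$ is faint. This contradicts Theorem \ref{faint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
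Let $(X,\mu,T)$ have local rank one. Since it and $G_1$ are ergodic, it suffices to show that every ergodic joining $\X$ of the two is the product. Let $Y$ be a bounded function on $X$ with mean $0$. By Proposition \ref{tower} and Theorem \ref{transfer}, the function $O_\rho\EE(Y|G_1)$ is dominated. By Theorem \ref{none} it is $0$. Since $O_\rho$ is injective, $\EE(Y|G_1)=0$. This holds for every such $Y$, so the joining is the product.
\end{proof}

\end{document}
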